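\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of the Barge Entropy Conjecture]
{Folding Cantor fans: A short proof of the Barge Entropy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Boro\'nski, \v Cin\v c and Oprocha that every $r\in[0,\infty]$ is the topological entropy of a homeomorphism of the pseudo-arc. The homeomorphism is an inverse limit of cones over towers on the full shift, so its entropy can be read off from the coordinates.
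\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This paper is about the values that topological entropy takes on the homeomorphism group of the pseudo-arc. By a \emph{continuum} we mean a nonempty compact connected metric space. A continuum is \emph{hereditarily indecomposable} if any two of its subcontinua are disjoint or nested. A nondegenerate continuum is \emph{arc-like} if for every $\eps>0$ it carries a continuous real function whose fibers have diameter less than $\eps$. Bing \cite{Bing51} proved that, up to homeomorphism, exactly one continuum has both properties. This is the \emph{pseudo-arc}.

\begin{question}{\sc (M. Barge, 1989; see \cite{BCO})}\label{q:1}
Can a homeomorphism of the pseudo-arc have any prescribed positive entropy?
\end{question}

Boro\'nski, \v Cin\v c and Oprocha \cite{BCO} showed that it can. We give a new proof of their theorem.

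\begin{theorem}\label{thm:main}
Let $r\in[0,\infty]$. Then the pseudo-arc admits a homeomorphism $H_r$ with $\htop(H_r)=r$.
\end{theorem}

Apart from Bing's characterization, the proof uses only basic properties of inverse limits and of topological entropy. It also gives the following.

\begin{proposition}\label{prop:per}
For $r>0$ one can choose $H_r$ so that its only periodic point is a fixed point, and every other orbit stays at a positive distance from that point.
\end{proposition}

Thus positive entropy on the pseudo-arc forces neither further periodic orbits nor homoclinic ones. This recovers the answers given in \cite{BCO} to three more questions of Barge and Lewis.

\subsection{The pseudo-arc, rigidity and flexibility}
The pseudo-arc goes back to Knaster \cite{Knaster}. It is homeomorphic to each of its nondegenerate subcontinua \cite{Moise} and it is homogeneous \cite{Bing48}, so it has many homeomorphisms. Other one-dimensional continua show that the set of available entropies depends strongly on the space. On the inverse limit of a tent map with slope $s\in(\sqrt2,2]$ only integer multiples of $\log s$ occur, as Bruin and \v Stimac proved \cite{BS}. On the Cantor fan every value occurs, since one can take the cone over any Cantor system. \v Cin\v c, Darji and Vejnar \cite{CDV} recently obtained the same flexibility for the Lelek fan by lifting Cantor systems. Our proof transfers the flexibility of the Cantor fan to the pseudo-arc.

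\subsection{Earlier work on Barge's entropy conjecture}
Kennedy \cite{Kennedy} found the first pseudo-arc homeomorphisms with positive entropy. Henderson \cite{Henderson}, and later Minc and Transue \cite{MT}, represented the pseudo-arc as the inverse limit of a single interval map. The shift on such an inverse limit cannot answer Question~\ref{q:1}, because by a theorem of Mouron \cite{Mouron} its entropy is $0$ or $\infty$. Boro\'nski, Clark and Oprocha \cite{BClO} then realized all values on other hereditarily indecomposable continua.

The solution in \cite{BCO}, which is the only earlier one we know of, has two stages. The first develops a construction of Lewis \cite{Lewis}, who obtained periodic homeomorphisms of arc-like continua from inverse limits of $n$-ods whose bonding maps commute with the rotation of the legs. It yields a pseudo-arc homeomorphism of entropy zero, made of odometers and a fixed point. The second stage inserts entropy by the Denjoy--Rees technique of B\'eguin, Crovisier and Le Roux \cite{BCL}. It needs tame embeddings in six-dimensional cubes, the Annulus Theorem, control of all invariant measures of a limit of perturbations, and the Jewett--Krieger theorem.

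We keep Lewis' idea of equivariant bonding maps and, as in \cite{BCO}, place the entropy over cycles of growing length. The difference is that our coordinate spaces already carry the entropy, so the second stage disappears. We do not recover the freedom in prescribing invariant measures that the Denjoy--Rees technique offers.

\subsection{The main ingredients of the proof}
Let $X_{N,p}$ be the tower of height $N$ over the $p$-th power of the full shift on two symbols, and let $F(X_{N,p})$ be the cone over it, with vertex $o$. This is a Cantor fan with a homeomorphism of entropy $\frac pN\log2$. The heart of the paper is the following statement. It provides factor maps between such fans that almost pass through an arc.

\begin{theorem}\label{thm:fold}
Let $N,p\geq1$ and $\eps>0$. For every sufficiently large integer $k$ there are a factor map $f\colon F(X_{kN,kp})\to F(X_{N,p})$ and a continuous function $q\colon F(X_{kN,kp})\to[0,\infty)$ such that $f(o)=o$, $q(o)=0$, and
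\[
q(z)=q(z')\quad\Longrightarrow\quad d(f(z),f(z'))<\eps .
\]
\end{theorem}

Two devices go into $f$. The first is the observation that a tower has many endomorphisms: one may overwrite the digits of a sequence along suitable arithmetic progressions. We list these endomorphisms so that, whichever point of a given floor they are applied to, the digits seen in a fixed window walk from one end of the reflected binary (Gray) code to the other. This folds all the legs over one floor onto one arc. The second device, modelled on Lewis' construction, joins the floors by winding around them many times at a slowly increasing height.

A classical crooked map, applied along the legs, then makes $f$ crooked. An inverse limit with such bonding maps is a pseudo-arc, and the entropy is the supremum of the numbers $\frac pN\log 2$ that were used.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:crooked} contains what we need on crookedness. Theorem~\ref{thm:fold} is proved in Section~\ref{sec:fold}. Theorem~\ref{thm:main} and Proposition~\ref{prop:per} are proved in Section~\ref{sec:main}.

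\section{Preliminaries}\label{sec:prelim}

All maps are continuous, closed intervals may be degenerate, and $U_\eps(A)$ is the open $\eps$-neighborhood of a set $A$. A \emph{system} is a compact metric space $Z$ with a homeomorphism. We write $T$ for the homeomorphism of any system and $\htop(Z)$ for its entropy. A \emph{factor map} is a surjection between systems that commutes with $T$.

We use the following standard facts \cite[Chapter~7]{Walters}. Entropy does not increase on passing to a factor or a subsystem, it is unchanged by taking the product with an identity map, and the $n$-th power multiplies it by $n$. The shift $(\sigma x)_l=x_{l+1}$ on $\{0,1\}^{\Z}$ has entropy $\log2$.

\subsection*{Inverse limits}
Let $f_n\colon Z_{n+1}\to Z_n$, $n\geq1$, be surjections between nondegenerate continua of diameter at most $1$. Then
\[
Z_\infty=\varprojlim(Z_n,f_n)=\{(z_1,z_2,\ldots): z_n\in Z_n,\ z_n=f_n(z_{n+1})\text{ for all }n\}
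\]
is a nondegenerate continuum, with the metric $d(z,z')=\sup_n d(z_n,z_n')/n$, and it projects onto every $Z_n$. If the $Z_n$ are systems and the $f_n$ are factor maps, then $T(z_1,z_2,\ldots)=(Tz_1,Tz_2,\ldots)$ is a homeomorphism of $Z_\infty$, and
\begin{equation}\label{eq:sup}
\htop(Z_\infty)=\sup_n\htop(Z_n).
\end{equation}
Indeed, an open cover of $Z_n$ has the same entropy as its preimage in $Z_\infty$, and every open cover of $Z_\infty$ is refined by such a preimage.

\subsection*{Fans}
Let $X$ be a Cantor set with a metric bounded by $1$. The \emph{fan} $F(X)$ is obtained from $X\times[0,1]$ by collapsing $X\times\{0\}$ to the \emph{vertex} $o$. We write $t\cdot x$ for the class of $(x,t)$, call $t$ its \emph{height}, and use the compatible metric
\begin{equation}\label{eq:metric}
d(s\cdot x,\,t\cdot y)=|s-t|+\min\{s,t\}\,d(x,y)\leq\max\{s,t\}.
\end{equation}
A subcontinuum $A$ of $F(X)$ has one of two forms.
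\begin{itemize}
\item[(F1)] If $o\notin A$, then $A=I\cdot x$ for some $x\in X$ and a closed interval $I\subset(0,1]$.
\item[(F2)] If $o\in A$, then $\{t:t\cdot x\in A\}$ is a closed interval for every $x\in X$.
\end{itemize}
The first holds because $F(X)\setminus\{o\}=X\times(0,1]$. For the second, suppose that $0<s<t$, $t\cdot x\in A$ and $s\cdot x\notin A$. Then $A$ misses $s\cdot V$ for some clopen $V\ni x$, so $A\cap((s,1]\cdot V)$ is a nonempty proper clopen subset of $A$, which is impossible.

If $X$ is a system, then so is $F(X)$, with $T(t\cdot x)=t\cdot Tx$. It contains a copy of $X$ and is a factor of $(X\times[0,1],T\times\id)$, so $\htop(F(X))=\htop(X)$.

\subsection*{Towers}
For integers $N,p\geq1$ the \emph{tower} $X_{N,p}$ is the Cantor set $\{0,\ldots,N-1\}\times\{0,1\}^{\Z}$, with a fixed compatible metric bounded by $1$ and with the homeomorphism
\[
T(j,x)=\begin{cases}(j+1,x)&\text{if }j<N-1,\\ (0,\sigma^px)&\text{if }j=N-1.\end{cases}
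\]
The first coordinate of a point $\xi$ is its \emph{floor}, denoted by $j(\xi)$. Since $T^N=\id\times\sigma^p$,
\begin{equation}\label{eq:ent}
\htop(F(X_{N,p}))=\htop(X_{N,p})=\tfrac pN\log2 .
\end{equation}
We need two factor maps between towers. For $k\geq1$, the first is
\begin{equation}\label{eq:phi}
\varphi\colon X_{kN,kp}\to X_{N,p},\qquad \varphi(j,x)=T^j(0,x)=\big(j\bmod N,\ \sigma^{p\lfloor j/N\rfloor}x\big).
\end{equation}
For $p'\geq p$, the second keeps the first $p$ digits of every block of length $p'$:
\begin{equation}\label{eq:psi}
\psi\colon X_{N,p'}\to X_{N,p},\qquad \psi(j,x)=(j,y),\quad y_{lp+i}=x_{lp'+i}\quad(l\in\Z,\ 0\leq i<p).
\end{equation}

\section{Crookedness on fans}\label{sec:crooked}

The two properties that characterize the pseudo-arc have the following approximate versions.

\begin{definition}
A map $f$ from a fan $F(X)$ to a metric space is \emph{$\eps$-thin} if there is a map $q\colon F(X)\to[0,\infty)$ with $q(o)=0$ such that $q(z)=q(z')$ implies $d(f(z),f(z'))<\eps$.

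A map $f$ from a continuum to a metric space is \emph{$\eps$-crooked} if for any two intersecting subcontinua $A,B$ of its domain, $f(A)\subset U_\eps(f(B))$ or $f(B)\subset U_\eps(f(A))$.
\end{definition}

Both properties pass from $f$ to $f\circ D$ whenever $D$ is a map between fans with $D(o)=o$. The first lemma is a variant of a familiar criterion, cf.\ \cite{Brown}.

\begin{lem}\label{lem:limit}
Let $f_n\colon Z_{n+1}\to Z_n$, $n\geq1$, be surjections between fans. Assume that $f_n$ is $\eps_n$-thin and $\eps_n$-crooked, where for all $y,y'\in Z_n$ and $1\leq i\leq n$
\begin{equation}\label{eq:eps}
d(y,y')<\eps_n\quad\Longrightarrow\quad d(f_{i,n}(y),f_{i,n}(y'))<1/n .
\end{equation}
Here $f_{i,n}=f_i\circ\cdots\circ f_{n-1}$ and $f_{n,n}=\id$. Then $Z_\infty=\varprojlim(Z_n,f_n)$ is a pseudo-arc.
\end{lem}

\begin{proof}
By \eqref{eq:eps}, points $z,z'\in Z_\infty$ with $d(z_n,z'_n)<\eps_n$ satisfy $d(z,z')<1/n$. If $q_n$ witnesses that $f_n$ is $\eps_n$-thin, then the fibers of $z\mapsto q_n(z_{n+1})$ have diameter at most $1/n$. Hence $Z_\infty$ is arc-like.

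Let $A,B$ be intersecting subcontinua of $Z_\infty$. Crookedness of $f_n$, applied to their projections to $Z_{n+1}$, gives $A\subset U_{1/n}(B)$ or $B\subset U_{1/n}(A)$. One of these holds for infinitely many $n$, so $A\subset B$ or $B\subset A$.
\end{proof}

The next lemma and the recursion behind it are classical, see \cite{Bing48,LM}. We include the proof for completeness.

\begin{lem}\label{lem:interval}
For every $\delta>0$ there is a $\delta$-crooked map $g\colon[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$.
\end{lem}

\begin{proof}
Define paths $g_n\colon[0,1]\to[0,n]$ from $0$ to $n$ as follows. The paths $g_1,g_2$ are linear. For $n\geq3$, the path $g_n$ is the concatenation of three pieces: $g_{n-1}$, the reverse of $1+g_{n-2}$, and $1+g_{n-1}$. We show by induction that for all $s\leq t$ there are $u,v$ with
\begin{equation}\label{eq:zigzag}
s\leq u\leq v\leq t,\qquad |g_n(u)-g_n(t)|\leq1,\qquad |g_n(v)-g_n(s)|\leq1 .
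\end{equation}
Note that this property survives reversing a path or adding a constant to it.

If $|g_n(s)-g_n(t)|\leq2$, let $u=v$ be a point of $[s,t]$ where $g_n$ takes the mean of these two values. This settles $n\leq2$. Otherwise shrink $[s,t]$, keeping the values at its ends, so that all values on $(s,t)$ lie strictly between them. If $[s,t]$ lies in one piece, the induction hypothesis applies. If not, $(s,t)$ contains one of the two junctions $u<v$, where $g_n(u)=n-1$ and $g_n(v)=1$. Values above $n-1$ occur only after $v$, and values below $1$ only before $u$. So $u\in(s,t)$ forces $g_n(t)>n-1$ and $v\in(s,t)$, while $v\in(s,t)$ forces $g_n(s)<1$ and $u\in(s,t)$. All of these therefore hold, and the junctions satisfy \eqref{eq:zigzag}.

Put $g=g_n/n$ with $1/n<\delta$, and let $I,J\subset[0,1]$ be intersecting closed intervals. Choose $s\leq t$ in $I\cup J$ such that $g(s)$ and $g(t)$ are the two ends of $g(I\cup J)$, and take $u,v$ as in \eqref{eq:zigzag}. We may assume that $s\in I$. If $u\in I$, then $g(I)$ contains one end of $g(I\cup J)$ and comes within $1/n$ of the other, so $g(J)\subset U_\delta(g(I))$. If $u\notin I$, then $v,t\in J$, and in the same way $g(I)\subset U_\delta(g(J))$.
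\end{proof}

Applying $g$ along the legs does not give a crooked self-map of a fan, since two different legs still meet at the vertex and have far apart ends. For a thin map this causes no trouble, thanks to the condition $q(o)=0$.

\begin{lem}\label{lem:upgrade}
Let $f$ be an $\eps$-thin map defined on a fan $F(X)$. There is a surjection $G\colon F(X)\to F(X)$ of the form $G(t\cdot x)=g(t)\cdot x$, with $g(0)=0$, such that $f\circ G$ is $\eps$-crooked.
\end{lem}

\begin{proof}
Let $q$ witness that $f$ is $\eps$-thin. By compactness there is $\gamma>0$ such that $|q(z)-q(z')|<\gamma$ implies $d(f(z),f(z'))<\eps$. Choose $\delta>0$ such that $|s-t|<\delta$ implies $|q(s\cdot x)-q(t\cdot x)|<\gamma$ for all $x\in X$, and take $g$ from Lemma~\ref{lem:interval}. It suffices to show that $Q=q\circ G$ is $\gamma$-crooked.

Let $A,B$ be intersecting subcontinua of $F(X)$. If both intervals $Q(A),Q(B)\subset[0,\infty)$ meet $[0,\gamma)$, then the one with the smaller maximum lies in the $\gamma$-neighborhood of the other. So we may assume that $Q\geq\gamma$ on $B$. Then $o\notin B$, and $B=J\cdot x$ by (F1). By (F1) and (F2), the set $I=\{t:t\cdot x\in A\}$ is a closed interval, and it meets $J$.

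If $g(J)\subset U_\delta(g(I))$, then $Q(B)\subset U_\gamma(Q(A))$. Otherwise $g(I)\subset U_\delta(g(J))$, and hence $Q(I\cdot x)\subset U_\gamma(Q(B))$. The last set does not contain $0=Q(o)$. Thus $0\notin I$, that is, $o\notin A$. Now (F1) gives $A=I\cdot x$, and so $Q(A)\subset U_\gamma(Q(B))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fold}}\label{sec:fold}

We start with the combinatorial part. A \emph{pattern} of length $m$ is a word $w\in\{0,1,*\}^m$. For $b\in\{0,1\}^m$, let $w[b]$ be the binary word obtained from $w$ by replacing each star with the letter of $b$ in the same position. For a list $W=(w_0,w_1,\ldots)$ of patterns put $W[b]=(w_0[b],w_1[b],\ldots)$.

An \emph{edge} is an interval $[i,i+1]$ with $i\in\Z$. A \emph{walk} is a map $[0,n]\to\R$, where $n$ is a positive integer, that sends each edge isometrically onto an edge. If the edges in its range are labelled, the walk \emph{reads} the list of labels of the $n$ edges that it traverses.

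\begin{claim}\label{clm:gray}
For every $m\geq0$ there are a list $W=(w_0,\ldots,w_{4^m-1})$ of patterns of length $m$, one of which consists of stars only, and a labelling of the edges of $[0,2^m]$ by binary words of length $m$, with the following property. For each $b\in\{0,1\}^m$, some walk $\eta_b\colon[0,4^m]\to[0,2^m]$ from $0$ to $2^m$ reads $W[b]$.
\end{claim}

For example, if $m=1$, take $W=(0,*,*,1)$ and label the edges of $[0,2]$ by $0$ and $1$. The walk through $0,1,0,1,2$ reads $(0,0,0,1)$, and the walk through $0,1,2,1,2$ reads $(0,1,1,1)$. The proof iterates this example.

\begin{proof}[Proof of Claim~\ref{clm:gray}]
For $m=0$ use the empty word and the identity of $[0,1]$. Assume the claim for $m$, and let $E$ be the list of labels from left to right. A bar will denote the reversal of a list or a walk, and $Wc$ the list obtained by appending the letter $c$ to every entry of $W$. For $m+1$ take the patterns and labels
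\[
W'=(W0,\ \overline W{*},\ W{*},\ \overline W1),\qquad E'=(E0,\ \overline E1).
\]
The second formula is the recursion defining the Gray code. Clearly $W'$ contains the pattern made of stars only.

Fix $b\in\{0,1\}^m$ and put $\alpha=\eta_b$ and $\beta=2^{m+1}-\eta_b$. With the labels $E'$, the walk $\alpha$ goes from $0$ to $2^m$ and reads $W[b]0$. Its mirror image $\beta$ goes from $2^{m+1}$ to $2^m$ and reads $W[b]1$. Hence the concatenations
\[
\eta_{b0}=(\alpha,\overline\alpha,\alpha,\overline\beta),\qquad
\eta_{b1}=(\alpha,\overline\beta,\beta,\overline\beta)
\]
are walks from $0$ to $2^{m+1}$, and they read $W'[b0]$ and $W'[b1]$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
Choose an integer $R\geq 0$ such that two points of $X_{N,p}$ are at distance less than $\eps/2$ whenever they are on the same floor and their sequences agree on $[-R,R]$. Let $k$ be any integer with $kp>2R$. Put
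\[
M=kN,\qquad m=kp,\qquad X=X_{M,m},
\]
and let $\varphi\colon X\to X_{N,p}$ be the factor map \eqref{eq:phi}.

Number the positions in words of length $m$ by $0,\ldots,m-1$. A pattern $w$ of length $m$ acts on $X$: the point $w[\xi]$ is obtained from $\xi=(j,x)$ by keeping the floor and applying $w[\,\cdot\,]$ to each block $x_{lm}\ldots x_{lm+m-1}$, $l\in\Z$. This operation on sequences commutes with $\sigma^m$, so the map $\xi\mapsto w[\xi]$ commutes with $T$.

\begin{claim}\label{clm:address}
There is a locally constant function $b\colon X\to\{0,1\}^m$ such that
\begin{enumerate}
\item $b(w[\xi])=w[b(\xi)]$ for every pattern $w$ of length $m$ and every $\xi\in X$,
\item if $j(\xi)=j(\xi')$ and $b(\xi)=b(\xi')$, then $d(\varphi(\xi),\varphi(\xi'))<\eps/2$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:address}]
For each floor $j$, let $V_j$ be the set of $m$ consecutive integers that starts at $p\lfloor j/N\rfloor-R$. Define the $i$-th letter of $b(j,x)$ to be $x_l$, where $l$ is the unique element of $V_j$ congruent to $i$ modulo $m$. A pattern acts on $x_l$ through its letter in position $l\bmod m$, which gives (1). Since $m>2R$, the set $V_j$ contains all integers within $R$ of $p\lfloor j/N\rfloor$. So (2) follows from \eqref{eq:phi} and the choice of $R$.
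\end{proof}

\emph{Definition of $f$ and $q$.}
Take the patterns $w_i$ and the walks $\eta_b$ from Claim~\ref{clm:gray}, and fix a positive integer $L$ with $M/L<\eps/2$. After rescaling its legs, we regard $F(X)$ as $X\times[0,(L+1)4^m]$ with $X\times\{0\}$ collapsed. The target fan is not rescaled. Write $t\in[0,(L+1)4^m]$ as
\[
t=4^ma+u,\qquad a\in\{0,\ldots,L\},\quad u\in[i,i+1],\quad i\in\{0,\ldots,4^m-1\},
\]
and define
\begin{align}
f(\xi,t)&=\Big(\frac aL\,|\sin\pi u|\Big)\cdot\varphi\big(w_i[T^a\xi]\big),\label{eq:f}\\
\theta(\xi,t)&=2^m\big(j(\xi)+a\big)+\eta_{b(T^a\xi)}(u),\label{eq:theta}\\
q(\xi,t)&=\max\{\theta(\xi,t)-2^mM,\ 0\}.\label{eq:q}
\end{align}
The sum $j(\xi)+a$ in \eqref{eq:theta} is not reduced modulo $M$.

For fixed $a$ and $i$ these formulas are continuous in $(\xi,u)$, because $j$ and $b$ are locally constant. The choice of $a$ and $i$ is ambiguous only when $t$ is an integer. There \eqref{eq:f} gives $o$ for either choice, and the values of \eqref{eq:theta} agree because every $\eta_b$ starts at $0$ and ends at $2^m$. Moreover $f(\xi,0)=o$, and $q(\xi,0)=0$ since $j(\xi)<M$. Thus $f$ and $q$ are well-defined maps on $F(X)$, with $f(o)=o$ and $q(o)=0$.

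\smallskip
\emph{The map $f$ is a factor map.}
In \eqref{eq:f} the height and the indices $a,i$ depend only on $t$, and each map $\xi\mapsto\varphi(w_i[T^a\xi])$ commutes with $T$. So $f$ commutes with $T$. When $a=L$ and $w_i$ consists of stars only, \eqref{eq:f} reads $|\sin\pi u|\cdot\varphi(T^L\xi)$, and these points fill $F(X_{N,p})$.

\smallskip
\emph{The fibers of $q$ have small images.}
Suppose that $q(\xi,t)=q(\xi',t')$, and let $a',u',i'$ correspond to $t'$.

If the common value is $0$, then $a,a'\leq M$ by \eqref{eq:theta} and \eqref{eq:q}. Both images under $f$ have height at most $M/L$, so their distance is less than $\eps$ by \eqref{eq:metric}.

Otherwise $\theta(\xi,t)=\theta(\xi',t')$. Call this number $\tau$. A walk preserves the distance to $\Z$, so
\[
|\sin\pi u|=|\sin\pi\tau|=|\sin\pi u'| .
\]
If $\tau\in\Z$, both images equal $o$. If $\tau\notin\Z$, then the last term of \eqref{eq:theta} lies in $(0,2^m)\setminus\Z$ for both points. Dividing $\tau$ by $2^m$ with remainder gives
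\[
j(\xi)+a=j(\xi')+a'\qquad\text{and}\qquad \eta_{b(T^a\xi)}(u)=\eta_{b(T^{a'}\xi')}(u')\notin\Z .
\]
By the first equality, $|a-a'|<M$, and the points $\zeta=w_i[T^a\xi]$ and $\zeta'=w_{i'}[T^{a'}\xi']$ are on the same floor. By the second, the two walks are inside the same edge at the times $u$ and $u'$. The label of this edge equals both $w_i[b(T^a\xi)]$ and $w_{i'}[b(T^{a'}\xi')]$, so $b(\zeta)=b(\zeta')$ by Claim~\ref{clm:address}(1). Finally, \eqref{eq:metric} and Claim~\ref{clm:address}(2) yield
\[
d\big(f(\xi,t),f(\xi',t')\big)\leq\frac{|a-a'|}{L}+d\big(\varphi(\zeta),\varphi(\zeta')\big)<\frac\eps2+\frac\eps2=\eps .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=0$ take the identity. Let $r\in(0,\infty]$, put $\rho=r/\log2$, and fix real numbers $0<\rho_n<\rho$ that tend to $\rho$. We construct by induction fans $Z_n=F(X_{N_n,p_n})$ with
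\begin{equation}\label{eq:rho}
\rho_n<p_n/N_n<\rho,
\end{equation}
and factor maps $f_n\colon Z_{n+1}\to Z_n$ that send vertex to vertex and satisfy the assumptions of Lemma~\ref{lem:limit}.

Choose any $N_1,p_1$ satisfying \eqref{eq:rho}. Suppose that $Z_1,\ldots,Z_n$ and $f_1,\ldots,f_{n-1}$ are defined. By uniform continuity, some $\eps_n>0$ satisfies \eqref{eq:eps}. Take $k\geq2$ so large that Theorem~\ref{thm:fold} applies to $N_n,p_n,\eps_n$, and that there is an integer $p_{n+1}$ with
\[
\max\Big\{\rho_{n+1},\frac{p_n}{N_n}\Big\}<\frac{p_{n+1}}{kN_n}<\rho .
\]
Put $N_{n+1}=kN_n$ and note that $p_{n+1}>kp_n$. Let $f_n$ be the composition
\[
Z_{n+1}=F(X_{kN_n,p_{n+1}})\xrightarrow{\ D\ }F(X_{kN_n,kp_n})\xrightarrow{\ G\ }F(X_{kN_n,kp_n})\xrightarrow{\ f\ }Z_n .
\]
Here $f$ is the $\eps_n$-thin map from Theorem~\ref{thm:fold}, the map $G$ is given for $f$ by Lemma~\ref{lem:upgrade}, and $D(t\cdot\xi)=t\cdot\psi(\xi)$ with $\psi$ as in \eqref{eq:psi}. The map $G$ commutes with $T$ because it applies the same function $g$ on every leg. So all three are factor maps that send vertex to vertex, and $f_n$ is an $\eps_n$-thin and $\eps_n$-crooked factor map. This completes the induction.

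By Lemma~\ref{lem:limit}, $Z_\infty=\varprojlim(Z_n,f_n)$ is a pseudo-arc. Let $H_r$ be its homeomorphism $(z_1,z_2,\ldots)\mapsto(Tz_1,Tz_2,\ldots)$. By \eqref{eq:sup}, \eqref{eq:ent} and \eqref{eq:rho},
\[
\htop(H_r)=\sup_n\frac{p_n}{N_n}\log2=r .\qedhere
\]
\end{proof}

\subsection{Further properties}

\begin{proof}[Proof of Proposition~\ref{prop:per}]
Let $H_r$ be the homeomorphism just constructed. It fixes $o_\infty=(o,o,\ldots)$. If $z\neq o_\infty$, then $z_n\neq o$ for some $n$, and hence for all larger $n$. A period of $z$ would be divisible by $N_n$ for all these $n$, which is impossible since $N_n\to\infty$. As $T$ preserves the height in $Z_n$, we also have $d(H_r^l(z),o_\infty)\geq d(z_n,o)/n>0$ for every $l\in\Z$.
\end{proof}

\begin{remark}
The height of the first coordinate semi-conjugates $H_r$ to the identity of $[0,1]$. In the same way, the examples of \cite{BCO} factor onto an involution of an arc. So Mouron's dichotomy for shift homeomorphisms does not extend, without a further hypothesis, to all pseudo-arc homeomorphisms that have an interval map as a factor.
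\end{remark}

\end{document}
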